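# On the Chromatic Number of Graphs with Given Uncrossed Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *uncrossed number* $\mathrm{unc}(G)$ is the least number of drawings of a graph $G$ such that every edge is free of crossings in one of them. Balko, Hliněný, Masařík, Orthaber, Vogtenhuber, and Wagner studied it for complete graphs. We show that, for large $n$, no graph of chromatic number $n$ needs fewer drawings than $K_n$. More precisely, for every large $t$, the maximum chromatic number of a graph with uncrossed number at most $t$ is exactly $4t-1$. The same holds for outerthickness, which solves the outerplanar version of Ringel's Earth–Moon problem for a large number of layers.

For the lower bound, we decompose $K_{4t-1}$ into $t$ outerplanar graphs for every $t\neq2$. This case of the outerthickness of complete graphs had been open since 1990. For the upper bound, we use rigidity theory to show that $t$ drawings of an $n$-vertex graph leave at most $t(2n-3)+O(n/t)$ distinct edges uncrossed, and we combine this with a probabilistic coloring argument.

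## 1 Introduction

All graphs are finite and simple. An edge is *uncrossed* in a drawing if no other edge crosses it. Hliněný and Masařík [6] defined the *uncrossed number* $\mathrm{unc}(G)$ as the least $t$ for which $G$ has $t$ drawings in the plane such that each edge is uncrossed in at least one. The *thickness* $\theta(G)$ and the *outerthickness* $\theta_o(G)$ are the least numbers of planar and of outerplanar graphs, respectively, whose union is $G$. These parameters satisfy
$$\theta(G)\le \mathrm{unc}(G)\le\theta_o(G).$$

Two well-known problems ask how many colors a graph can need when it is not too far from planar. The first concerns crossings. Albertson conjectured that $K_n$ has the smallest crossing number among all graphs of chromatic number $n$; see [1].

The second is Ringel's Earth–Moon problem, which asks for the maximum chromatic number of a graph of thickness $t$; see [7]. Euler's formula gives the upper bound $6t$, and complete graphs give the lower bound $6t-2$ for $t\ge3$. Gethner and Sulanke [4] considered the same question for outerthickness. There, Euler's formula gives the upper bound $4t$.

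We study the corresponding question for the uncrossed number. Balko et al. [2] state that $\mathrm{unc}(K_n)=\lceil (n+1)/4\rceil$ for $n\notin\{4,7\}$, which suggests the answer $4t-1$. The upper bound inherited from thickness is $6t$. A theorem of Kelly and Postle [8] lowers it to $(6-\varepsilon)t$ for a very small $\varepsilon>0$.

### 1.1 Our Results

Our main result gives the exact answer for large $t$.

**Theorem 1.** *There is a $t_0$ such that, for every $t\ge t_0$, every graph $G$ with $\mathrm{unc}(G)\le t$ satisfies $\chi(G)\le 4t-1$.*

To see that this is tight, we need $\mathrm{unc}(K_{4t-1})\le t$. In [2], this is deduced from the formula of Guy and Nowakowski [5] for $\theta_o(K_n)$. However, Okada, Otachi, and Volk [12] point out that the case $n\equiv3\pmod 4$ of that formula remained open. This is exactly the case that we need, and we prove it.

**Theorem 2.** *For every positive integer $t\ne2$, we have $\theta_o(K_{4t-1})=t$.*

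This also completes the proof of the formula for $\mathrm{unc}(K_n)$ in [2]. Together, the two theorems give the following.

**Corollary 3.** *For large $t$, the maximum chromatic number is $4t-1$ both for graphs with $\mathrm{unc}(G)\le t$ and for graphs with $\theta_o(G)\le t$. Thus, for large $n$, every graph $G$ with $\chi(G)\ge n$ satisfies*
$$\theta_o(G)\ge\mathrm{unc}(G)\ge\left\lceil\frac{n+1}{4}\right\rceil=\mathrm{unc}(K_n)=\theta_o(K_n).$$

The proof of Theorem 1 needs a very precise bound on the number of edges.

**Theorem 4.** *Every graph with $n\ge3$ vertices and uncrossed number at most $t$ has at most $t(2n-3)+O(n/t)$ edges, where the implied constant is absolute.*

For all $n\ge4t$, there are such graphs with $t(2n-3)$ edges [12]. The bounds in [2] and those of Charvy and Masařík [3] treat each drawing separately. A single drawing can have almost $3n$ uncrossed edges, so our proof has to treat all drawings together.

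Our coloring argument follows the sparse–dense method of Reed [14] and of Molloy and Reed [11]. Kelly and Postle [8] used this approach to bound the average degree of critical graphs. Their result requires the clique number to be at least $\log^{10}\chi$ below $\chi$, while our cliques can use all available colors. Adding edges to a smaller graph to control its coloring is a tool of Kostochka and Yancey [9]. The construction for Theorem 2 modifies the zigzag fans of [5].

## 2 Preliminaries

A plane graph $H$ on the vertex set of $G$ is *compatible* with $G$ if the two ends of every edge of $G$ are incident with a common face of $H$. Any set of uncrossed edges of a drawing forms a compatible plane graph. Conversely, given a compatible plane graph, we can draw the remaining edges of $G$ inside its faces. Hence $\mathrm{unc}(G)\le t$ if and only if $E(G)$ is covered by $t$ compatible plane graphs.

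The following operations preserve compatibility:

- **(C1)** deleting edges of $G$ or of $H$, or deleting vertices from both;
- **(C2)** adding to $H$, inside a face, an edge between two components of $H$, since this does not split the face;
- **(C3)** contracting an edge of $H$ and identifying its ends in $G$.

If $\mathrm{unc}(G)\le t$, we fix $t$ drawings that witness it. We also fix a partition of $G$ into edge-disjoint spanning subgraphs $H_1,\dots,H_t$, called *layers*, such that $H_i$ is uncrossed in the $i$th drawing.

For disjoint vertex sets $X$ and $Y$, let $e(X)$ and $\bar e(X)$ be the numbers of edges and non-edges in $X$, and let $e(X,Y)$ be the number of edges between $X$ and $Y$. We write $\partial(X)$ for the number of edges leaving $X$. We put $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$.

We use the following Chernoff bounds. If $X$ is a sum of independent random variables with values in $[0,a]$ and $\mathbb E X=\mu$, then
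$$\Pr[X>2\mu+\lambda a]\le e^{-\lambda/3}\qquad\text{and}\qquad \Pr[X<\mu/2]\le e^{-\mu/(8a)}.$$
We also use the Lovász Local Lemma. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but $\Delta$ others. If $ep(\Delta+1)\le1$, then with positive probability none of the events occurs.

## 3 Proof of Theorem 1

Call a graph *$c$-critical* if it is not $c$-colorable but all its proper induced subgraphs are. Such a graph has minimum degree at least $c$. The next statement does not involve drawings.

**Proposition 5.** *Let $c$ be large, and let $G$ be a $c$-critical graph with average degree at most $c+1.01$. Assume that every $c+1$ vertices span more than $c^{0.99}$ non-edges. Then there are a partition $V(G)=R\cup S$ with $S\ne\emptyset$ and a family $\mathcal U$ of pairwise disjoint $c$-element subsets of $S$ with the following properties.*

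1. *Each $U\in\mathcal U$ has $\bar e(U)\le c^{0.99}$, and at least $0.97c$ of its vertices have exactly one neighbor in $R$.*
2. *For every proper $c$-coloring of $G[R]$, there are a set $U\in\mathcal U$ and a color $\alpha$ such that all but at most $c^{0.99}$ vertices of $U$ have a neighbor of color $\alpha$ in $R$.*

In the situation of the second property, we say that the coloring *blocks* $U$. We first deduce Theorem 1 and then prove the proposition.

### 3.1 Using the drawings

Let $c=4t-1$, and let $G$ be a counterexample with the fewest vertices. Then $G$ is $c$-critical. By Theorem 4, its average degree is at most $c+1+O(1/t)$. By the same theorem, any $4t$ vertices span at most
$$8t^2-3t+O(1)=\binom{4t}{2}-t+O(1)\tag{1}$$
edges. So Proposition 5 applies. We obtain a contradiction by coloring $G[R]$ without blocking any member of $\mathcal U$.

Fix $U\in\mathcal U$. A vertex of $U$ is *irregular in layer $i$* if at least two of its angles in the plane graph $H_i[U]$ lie in faces with more than three incident vertices.

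**Lemma 6.** *There are only $O(c)$ pairs $(u,i)$ such that $u\in U$ is irregular in layer $i$.*

*Proof.* Let $r_i$ be the number of vertices that are irregular in layer $i$. Make $H_i[U]$ connected using (C2). Give each angle of a face of length $\ell$ the charge $1-3/\ell$. By Euler's formula, the total charge is at most $3c-6-e(H_i[U])$.

All but at most $12$ vertices have degree at most $c/2$ in this plane graph. Such a vertex $u$ has at least $0.4c$ further neighbors in $G[U]$, and they all lie on non-triangular faces at $u$. If $u$ has at least five non-triangular angles, its charge is at least $5/4$. Otherwise, one of its faces has length at least $c/10$. Then its charge is at least $1-30/c$, and it is at least $5/4-30/c$ if $u$ is irregular.

Hence $e(H_i[U])\le 2c+O(1)-r_i/4$. The sum of the left-hand sides is at least $\binom c2-c^{0.99}=2ct-O(c)$, and the lemma follows. $\square$

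For a large absolute constant $B$, we can therefore choose $C\subseteq U$ with $|C|\ge0.95c$ such that each $u\in C$

- is adjacent to all other vertices of $U$,
- is irregular in at most $B$ layers, and
- has a unique neighbor $z(u)$ in $R$.

Call $U$ *tied* if some component $K$ of $G-U$ contains $z(u)$ for at least $0.9c$ vertices $u\in C$. In that case, we discard the other vertices of $C$.

**Links of a tied set.** Let $U$ be tied, and let $J$ be a component of some $H_i[U]$. The *weight* of $x\in R$ at $(i,J)$ is the number of vertices $u\in C\cap J$ with $ux\in E(H_i)$. Let $w_1\ge w_2\ge\cdots$ be the positive weights at $(i,J)$. Summed over all $(i,J)$, the weights add up to $|C|$.

**Lemma 7.** *The sum of the largest weights $w_1$ over all $(i,J)$ is at most $0.76c$.*

*Proof.* For each $(i,J)$, keep only the $w_1$ edges counted by one vertex of largest weight. Delete all other edges between $U$ and $K$, and all vertices outside $U\cup K$.

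Let $P_i$ be the plane graph on $U\cup K$ formed by $H_i[U]$ and the kept edges of layer $i$. Each component of $P_i$ contains at most one vertex of $K$. So we can add a spanning tree of $K$ to $P_i$ by (C2) and contract it by (C3).

Thus the graph obtained by contracting $K$ has $4t$ vertices and uncrossed number at most $t$. It has at least $\binom c2-c^{0.99}+\sum w_1$ edges. Since $\binom c2=8t^2-6t+1$, the bound (1) gives $\sum w_1\le3t+o(t)$. $\square$

For each $(i,J)$ with at least two positive weights, choose $k\ge2$ maximizing $kw_k$. Then $w_2+w_3+\cdots\le kw_k\ln c$. For each of the $k$ heaviest vertices, choose one of the edges counted by its weight.

Contracting a fixed spanning tree of $J$ arranges these $k$ edges in a cyclic order. Form $\lfloor k/2\rfloor\ge k/3$ disjoint pairs of consecutive edges. Each such pair $xu,x'u'$ is a *link* of layer $i$, and its *value* is $w_k$. By Lemma 7, the links of $U$ have total value $\Omega(c/\log c)$.

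Choose a set $I(U)$ of layers uniformly at random. Keep a link $xu,x'u'$ of layer $i$ if $i\in I(U)$ and, for every other $j\in I(U)$, neither $u$ nor $u'$ is irregular in layer $j$ and $uu'\notin E(H_j)$. A link is kept with probability at least $2^{-2B-2}$. So we can fix $I(U)$ such that the kept links have total value greater than $c^{0.99}$.

Let $G'$ arise from $G[R]$ by adding the edge $xx'$ for every kept link of every tied set.

**Lemma 8.** *We have $\mathrm{unc}(G')\le t$.*

*Proof.* Fix a layer $j$. Let $P$ be the plane graph consisting of $H_j[R]$ and, for every tied $U$ with $j\in I(U)$, of $H_j[U]$ and the kept links of $U$ in layer $j$. The ends of every edge of $G[R]$ share a face of $P$.

Consider a kept link $xu,x'u'$ of a set $U$ in a layer $i\ne j$. In the $j$th drawing, the path $xuu'x'$ neither uses nor crosses an edge of $P$. If $j\notin I(U)$, then $u$ and $u'$ are not vertices of $P$, so $x$ and $x'$ share a face of $P$.

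Suppose that $j\in I(U)$. The edge $uu'$ lies in a face of $H_j[U]$ with more than three vertices, since $uu'\notin E(H_j)$. The same holds for $ux$, because the face containing $K$ is incident with all of $C$. As $u$ is not irregular, both edges leave $u$ in the same angle of $H_j[U]$. This is also an angle of $P$, because $ux$ is the only edge from $u$ to $R$. So we can push the path off $u$, and similarly off $u'$. Again, $x$ and $x'$ share a face of $P$.

Now, in each component $J$ of each $H_j[U]$ present in $P$, keep only the fixed spanning tree and contract it. The two edges of a link are consecutive around the resulting vertex. We can therefore split this vertex into one vertex of degree two for each link, which only merges faces. Suppress these vertices, and delete those contracted vertices that have no link. After removing parallel edges, we have a plane graph on $R$ that is compatible with $G'$. It contains $H_j[R]$ and all new edges of layer $j$. $\square$

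By the minimality of $G$, the graph $G'$ has a proper $c$-coloring. For every color $\alpha$ and every kept link, one of $x$ and $x'$ does not have color $\alpha$. Distinct weights count disjoint sets of vertices of $C$. So no tied set is blocked.

We treat the remaining sets $U\in\mathcal U$ one at a time. Since $U$ is not tied, we can split the components of $G-U$ into two groups, each containing $z(u)$ for at least $0.02c$ vertices $u\in C$. In each group, at most one color appears on $z(u)$ for more than half of these vertices $u$. Permute the colors in one group so that no color has this property in both. Then $U$ is not blocked, and the coloring of $G[R]$ is still proper.

Every other member of $\mathcal U$ lies, together with its neighbors in $R$, in a single component of $G-U$. So the permutation does not change whether that member is blocked. In the end, no set is blocked, which contradicts Proposition 5. This proves Theorem 1, assuming Theorem 4 and Proposition 5.

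### 3.2 The structure of critical graphs

We now prove Proposition 5. Put
$$\eta=1/100,\qquad \lambda=c^{1/1000},\qquad \tau=c/\lambda^{20}.$$

Let $g(X)=2e(X)+(2-\eta)\partial(X)-(c+1+\eta)|X|$. Then $g(V(G))\le0$. Let $S$ be a minimal nonempty set with $g(S)\le0$, and put $R=V(G)\setminus S$. For every $X\subseteq S$, we have $g(S)-g(S\setminus X)\le0$, that is,
$$\sum_{v\in X}\bigl(d_X(v)+\eta\, d_{S\setminus X}(v)+(2-\eta)d_R(v)\bigr)\le(c+1+\eta)|X|.\tag{2}$$
In particular, each $v\in S$ has $d(v)\le101c$ and $d_R(v)\le0.51c$. We also get
$$\eta\, e(X,S\setminus X)+(2-\eta)e(X,R)\le(c+3-|X|)|X|+2\bar e(X).\tag{3}$$

A vertex $v\in S$ is *low* if $d(v)\le c+\lambda^2$ and $d_R(v)\le\lambda^2$. A low vertex is *dense* if $\bar e(N_S(v))\le\lambda^3c$, and *sparse* otherwise. A *core* is a clique in $S$ with at least $c-\lambda^4$ vertices, all of degree at most $1.1c$.

**Lemma 9.** *The neighborhood of every dense vertex $v$ contains a core.*

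*Proof.* Let $W=N_S(v)$. Then $\bigl||W|-c\bigr|\le\lambda^2$, and $\partial(W)=O(\lambda^3c)$ by (3). Delete the $O(\lambda^3)$ vertices that have more than $c/100$ non-neighbors in $W$ or more than $c/100$ neighbors outside $W$. Call the remaining set $W'$. Its vertices have degree at most $1.1c$.

Let $h=2\lceil\lambda^{3.5}\rceil$. If $W'$ has no $h$ disjoint non-edges, then deleting a maximal family of disjoint non-edges leaves a core. So suppose that $h$ such pairs exist.

Let $W_0$ consist of the other vertices of $W'$ that have degree less than $c+h/2$ and are adjacent to both ends of at least $h/2$ pairs. The first condition excludes $o(c)$ vertices, and the second excludes at most $c/25$. Thus $|W_0|\ge0.9c$.

Color $G-W'$ by criticality. Give the two ends of each pair a common color, using distinct colors for distinct pairs. This is possible because a pair has at most $c/40$ neighbors outside $W'$. Color the rest of $W'\setminus W_0$ greedily; each of these vertices has at least $0.8c$ uncolored neighbors. Finally, color $W_0$ greedily, using the $h/2$ repeated colors in each neighborhood. This gives a $c$-coloring of $G$, a contradiction. $\square$

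Fix a maximal family of disjoint cores. For each core $Q$ in the family, define
$$U=\{x\in S: |Q\setminus N(x)|\le\tau\},\qquad D=\{x\in U:d(x)\le1.1c\},\qquad j=c+1-|U|.$$
We call $D$ a *block*. Blocks are pairwise disjoint, since a vertex in two blocks would have degree $(2-o(1))c$ or more.

By (3), every core satisfies $\partial(Q)=O(\lambda^4c)$. It follows that
$$Q\subseteq D\subseteq U,\qquad |U\setminus Q|=O(\lambda^4),\qquad \bar e(U)=O(\lambda^4\tau),\qquad \partial(D)=O(\lambda^4c).$$
The assumption on non-edges now gives $1\le j\le\lambda^4+1$.

*Every dense vertex $v$ lies in a block.* Indeed, a core $Q'\subseteq N(v)$ meets some $Q$ in the family. A common vertex has degree at most $1.1c$, so $|Q\cap Q'|\ge0.8c$. Since $\partial(Q')=O(\lambda^4c)$, we get $|Q\setminus Q'|=O(\lambda^4)\le\tau$.

**The family $\mathcal U$.** Let $\mathcal U$ consist of those sets $U$ with $j=1$ in which all but at most $c^{0.99}$ vertices have a neighbor in $R$. For such a set, (2) gives $e(U,R)\le1.02c$. This implies property 1 of Proposition 5.

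Suppose that the sets $U,U'\in\mathcal U$ of two distinct cores intersect. They share $O(\lambda^4)$ vertices. For $X=U\cup U'$, the left-hand side of (2) is then at least $2c^2+(2-2\eta-o(1))c$. The right-hand side is at most $(c+1+\eta)(2c-1)\le 2c^2+(1+2\eta)c$, which is impossible. So the members of $\mathcal U$ are disjoint.

**An ordering.** Partition $S$ into *units*, namely the blocks and the remaining single vertices. We order the units from last to first. At each step, we apply (2) to the union of the units not yet placed, and we place last among them one whose average summand is smallest.

Let $b(v)$ and $f(v)$ count the neighbors of $v$ in earlier and in later units, respectively. Every unit $Y$ satisfies
$$\sum_{v\in Y}\bigl(d_Y(v)+b(v)+\eta f(v)+(2-\eta)d_R(v)\bigr)\le(c+1+\eta)|Y|.\tag{4}$$

Each $x\in U\setminus D$ is a unit by itself, and it precedes $D$. Otherwise $b(x)\ge c-2\tau$, and (4) would give $d(x)\le c+O(\tau)<1.1c$.

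For $v\in D$, let $b'(v)$ count its neighbors outside $U$ in earlier units. Call $v$ a *candidate* if it is adjacent to all other vertices of $U$ and
$$b'(v)+\eta f(v)+(2-\eta)d_R(v)\le j+1+2\eta.$$
By (4), the average of the left-hand side over $D$ is at most $j+1+\eta+o(1)$. By Markov's inequality and the bound on $\bar e(U)$, there are $\Omega(c/\lambda^4)\ge\tau$ candidates. Each candidate has at most $\lambda^5$ neighbors outside $D$ and satisfies
$$b'(v)+d_R(v)\le j+1,\qquad\text{and}\qquad d_R(v)\le j-1\ \text{ if } j\ge2.\tag{5}$$

**Sparse vertices.** For a sparse vertex $v$, put $W_v=N_S(v)$ and $M_v=\bar e(W_v)>\lambda^3c$. By (3),
$$\eta\, e(W_v,S\setminus W_v)+(2-\eta)e(W_v,R)\le2.01M_v.\tag{6}$$

### 3.3 Extending the coloring

Suppose that a proper $c$-coloring $\varphi$ of $G[R]$ blocks no member of $\mathcal U$. We extend it to $G$. This contradiction will prove property 2 of Proposition 5.

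**Lemma 10.** *If $v$ is sparse, then for at least $0.45M_v$ non-edges $xy$ in $W_v$, at least $c/100$ colors are absent from $N_R(x)\cup N_R(y)$.*

*Proof.* Call a pair in $W_v$ *poor* if fewer than $c/100$ colors are absent. At least $0.49c$ colors are absent from each $N_R(x)$, so the poor pairs form a triangle-free graph. Every vertex of a poor pair has more than $0.48c$ neighbors in $R$. By (6), there are $m\le2.11M_v/c$ such vertices. Since also $m\le c+\lambda^2$, Mantel's theorem gives at most $m^2/4\le0.55M_v$ poor pairs. $\square$

A vertex of a block $D$ is *typical* if it has at most $\lambda^{25}$ neighbors outside $D$. All but $o(\tau)$ vertices of $D$ are typical. For a vertex $x$ with a neighbor in $D$, we define a set $C_D(x)$ in two cases.

- If $x\in S\setminus U$, then $C_D(x)$ consists of the typical vertices of $D$ not adjacent to $x$.
- If $x\in R$ and $j=1$, then $C_D(x)$ consists of the typical vertices of $D$ with no neighbor of color $\varphi(x)$ in $R$.

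In both cases $|C_D(x)|\ge\tau/2$. This follows from the definition of $U$ in the first case, and from the definition of $\mathcal U$ and the choice of $\varphi$ in the second.

We make two random choices. In each of them, every bad event has probability $e^{-\Omega(\lambda)}$. Degrees in $S$ are $O(c)$ and the events are local, so each event depends on only $c^{O(1)}$ others. Hence the Local Lemma applies both times.

**First random choice.** Put each typical vertex of each block into a set $Z$ independently with probability $p=\lambda^{40}/c$. A vertex of a block $D$ is *clean* if it has no neighbor in $Z\setminus D$. We can ensure the following.

- **(Z1)** Every $v\in S$ has at most $\lambda^{41}$ neighbors in $Z$. At most $2pf(v)+\lambda$ of them lie in later units.
- **(Z2)** All but at most $\lambda^{45}$ vertices of each block are clean.
- **(Z3)** The set of candidates of each block, and each set $C_D(x)$, contains at least $\lambda^{19}$ clean vertices of $Z$.
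- **(Z4)** For every sparse $v$, at most $M_v/100$ non-edges in $W_v$ meet $Z$, and at most $M_v/\lambda^{26}$ vertices of $Z$ have a neighbor in $W_v$.

All the probability estimates are Chernoff bounds. For (Z2), weight each typical vertex outside $D$ by its number of neighbors in $D$. These weights are at most $\lambda^{25}$ and sum to $O(\lambda^4c)$. For (Z3), first expose $Z\setminus D$ and apply (Z2), and then expose $Z\cap D$. For (Z4), weight each vertex of $W_v$ by its number of non-neighbors in $W_v$. Also, by (6), only $O(M_v)$ vertices of $S$ have a neighbor in $W_v$.

**Witnesses and partners.** A vertex $x$ is *light* if it is a unit by itself and $f(x)<\sqrt c$. By (Z1), a light vertex has at most $2\lambda$ later neighbors in $Z$. In each block $D$, we can therefore choose greedily $\lceil\lambda^7\rceil$ clean candidates in $Z$, no two of which have a common earlier light neighbor. We call them *witnesses*.

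At most $2\lambda^{12}$ vertices $x$ are adjacent to a witness of $D$ and have $C_D(x)$ defined. For each of them, choose a *partner* $u_D(x)$. This is a clean vertex of $Z\cap C_D(x)$ that is not a witness, and different vertices get different partners.

For every neighbor $y\notin D$ of $u_D(x)$, add an *auxiliary edge* from $x$ to $y$, unless both ends lie in $R$. We say that this edge *belongs to $D$*. Note that $y\ne x$. Let $G^*$ be $G$ together with all auxiliary edges.

By cleanness, no auxiliary edge has an end in $Z$ or at a clean vertex. By (Z1), each vertex of $S$ is incident with at most $\lambda^{67}$ auxiliary edges.

Let $v$ be sparse. By (Z4), at most $M_v/\lambda$ auxiliary edges lie in $W_v$. Together with Lemma 10, this gives at least $0.4M_v$ pairs $x,y\in W_v\setminus Z$ that are non-adjacent in $G^*$ and have at least $c/200$ *free* colors. Here, a color is free for the pair if no $G^*$-neighbor of $x$ or $y$ in $R$ has it. We call these pairs *usable*.

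**Second random choice.** Let $q=10^{-5}$. For each $x\in S\setminus Z$ and each color $\alpha$, independently *mark* $\alpha$ at $x$ with probability $q/c$. A vertex is *active* if some color is marked at it. For $x\in S\setminus Z$, this has probability between $q/2$ and $q$.

An active vertex *keeps* its smallest marked color if no $G^*$-neighbor has that color marked and no $G^*$-neighbor in $R$ has that color. A witness with $\beta$ earlier light neighbors is *successful* if at least $\min(2,\beta)$ of them are active. We can ensure the following.

- **(A1)** Every $v\in S$ has at most $c/100$ active neighbors. At most $2qf(v)+\lambda$ of them lie in later units.
- **(A2)** Every block has at least $\lambda^6$ successful witnesses.
- **(A3)** For every sparse $v$, at least $\lambda^2$ colors are each kept by two neighbors of $v$.

The estimates for (A1) and (A2) are Chernoff bounds. For (A2), the witnesses of a block succeed independently, each with probability at least $q^2/4$.

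For (A3), expose the marks one color at a time, in increasing order. Let $P_\alpha$ be the set of usable pairs for which $\alpha$ is free and at whose ends no smaller color is marked. Call $\alpha$ a *hit* if, for some $xy\in P_\alpha$, it is marked at $x$ and $y$ and at no other vertex of $W_v\cup N_{G^*}(x)\cup N_{G^*}(y)$. In that case, both $x$ and $y$ keep $\alpha$.

These events are disjoint for different pairs, and each involves at most $204c$ vertices. So the conditional probability $p_\alpha$ of a hit, given the earlier marks, is at least $|P_\alpha|q^2/(2c^2)$.

With probability $1-e^{-\Omega(\lambda)}$, at most $M_v/10$ usable pairs have an active end. In that case $\sum_\alpha|P_\alpha|=\Omega(M_vc)$, and so $\sum_\alpha p_\alpha=\Omega(\lambda^3)$. If $X$ is the number of hits, successive conditioning gives
$$\mathbb E\exp\Bigl(-X+\tfrac12\sum_\alpha p_\alpha\Bigr)\le1.$$
Markov's inequality now yields $\Pr[X<\lambda^2]=e^{-\Omega(\lambda)}$, as required.

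Give each active vertex the color that it keeps, if there is one. Color the other active vertices greedily and properly in $G^*$. This is possible because each has at most $0.52c+\lambda^{67}$ colored neighbors.

**Coloring the units.** We color the remaining vertices unit by unit, in the fixed order, and properly in $G$. We impose two additional rules.

- A vertex that is not light avoids the colors of all its auxiliary neighbors.
- A light vertex $y$ avoids the color of $x$ whenever there is an auxiliary edge from $x$ to $y$ that belongs to a later block.

First consider an inactive vertex $v$ that is a unit by itself. The rules forbid at most $2pf(v)+\lambda$ colors if $v$ is light, and at most $\lambda^{67}\le\eta f(v)/4$ colors otherwise. By (A1) and (4), the number of colored vertices that constrain $v$ is at most
$$b(v)+d_R(v)+\tfrac\eta2f(v)+2\lambda\le c+3\lambda-\tfrac\eta2f(v)-\tfrac12d_R(v).$$
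This is less than $c$ if $f(v)\ge\lambda^2/2$ or $d_R(v)>\lambda^2$. Otherwise, $v$ is low by (4). Since it lies in no block, it is sparse. By (A3), at most $c+3\lambda-\lambda^2<c$ colors are forbidden. So $v$ can be colored.

Now consider a block $D$. A vertex $x$ with a partner in $D$ is *protected* if it lies in $R$, is active, or lies in an earlier unit and is not light.

A protected vertex $x$ is already colored, and no colored neighbor $y\notin D$ of $u_D(x)$ has the same color. If $x,y\in R$, this follows from the definition of $C_D(x)$. Otherwise, the auxiliary edge was respected when the later of $x$ and $y$ was colored.

Go through the protected vertices $x$. Whenever the color of $x$ does not yet appear in $D$, give it to $u_D(x)$. Afterwards, the color of every protected vertex appears in $D$.

Let $D_0$ consist of the inactive clean vertices of $D\setminus Z$ that are adjacent to all other vertices of $U$ and have at most $\lambda^5$ neighbors outside $D$. By (Z1), (Z2), (A1), and the bounds on $\bar e(U)$ and $\partial(D)$, we have $|D_0|\ge c/2$. We finish the block in three steps.

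1. Color all remaining vertices except $D_0$ and the successful witnesses. Each has degree at most $1.1c$, at most $\lambda^{67}$ auxiliary neighbors, and at least $c/2$ uncolored neighbors.
2. Color $D_0$. Each of its vertices has degree at most $c+\lambda^5$, no auxiliary neighbors, and at least $\lambda^6$ uncolored neighbors.
3. Color the successful witnesses.

It remains to justify the last step. Let $v$ be a successful witness with $\beta$ earlier light neighbors. It has $c-j$ neighbors in $U$, and these carry the colors of all its protected neighbors. Its other colored neighbors are at most $\max(\beta-2,0)$ inactive light vertices and, if $j\ge2$, its neighbors in $R$. Since $\beta\le b'(v)$, the bounds (5) show that there are at most $j-1$ of these in total. So $v$ sees at most $c-1$ colors.

Thus $\varphi$ extends to $G$. This proves Proposition 5. $\square$

## 4 Proof of Theorem 2

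An $n$-vertex outerplanar graph has at most $2n-3$ edges, which gives the lower bound. The case $t=1$ is trivial. Let $m=t-1$, and assume first that $m\ge3$. We cover $K_{4m+3}$ by $m+1$ outerplanar graphs.

Take the vertex set $\mathbb Z_{4m+1}\cup\{x,z\}$. Put $y=3m$ and, for $0\le i<m$,
$$a_i=i,\qquad b_i=m+i,\qquad c_i=2m+i,\qquad d_i=3m+1+i.$$
The map $\sigma\colon a_i\mapsto b_i\mapsto c_i\mapsto d_i\mapsto a_i$ preserves the cyclic order. It follows that every pair in $\mathbb Z_{4m+1}$ is of one of four types:

- a pair within some set $\{a_i,b_i,c_i,d_i\}$;
- a pair $ya_i$;
- a *spoke* $uv$, where $v$ lies strictly between $\sigma u$ and $\sigma^2u$;
- a *short pair* $uv$, where $v$ lies strictly between $u$ and $\sigma u$, or where $u=y$ and $v=d_i$.

**Zigzags.** We regard arcs and short pairs as intervals of integers. For an arc $[h,h']$ with $h'=\sigma h$, the *left zigzag* is the path $h,h'-1,h+1,h'-2,\dots$, and the *right zigzag* is the path $h',h+1,h'-1,h+2,\dots$. Each continues until it has visited all interior vertices.

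Both zigzags contain all pairs in the arc with sum $h+h'$, except $hh'$. The left one also contains those with sum $h+h'-1$, and the right one those with sum $h+h'+1$.

We use the right zigzags of $[a_i,b_i]$ and $[b_i,c_i]$, and the left zigzags of $[c_i,d_i]$ and $[d_i,a_i+4m+1]$. Their sums are all the integers from $m$ to $9m$ except $7m$. Sums are defined modulo $8m+2$, so the only missing sums are $7m$ and $9m+1$.

The interval of a short pair never contains an arc $[h,\sigma h]$. So a short pair whose sum is within $1$ of $h+\sigma h$ lies in that arc. Hence the zigzags contain all short pairs except two matchings:

- $M_1$, the pairs in $\{3m,\dots,4m\}$ with sum $7m$;
- $M_2$, the pairs $a_ia_{m-1-i}$.

**The first $m$ graphs.** Fix $i$ and omit it from the notation. We build a graph $G_i$ by gluing triangles and fans along outer edges, which preserves outerplanarity.

Start with the cycle $abdc$ and its chord $ad$. Glue

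- along $db$, the fan with center $d$ over the zigzag of $[a,b]$;
- along $ac$, the fan with center $a$ over the zigzag of $[b,c]$;
- along $cd$, the fan with center $c$ over the zigzag of $[d,a]$.

Next, glue the triangles $\{a,b,x\}$, $\{b,x,c+1\}$, and $\{x,c+1,d-1\}$, in this order. The zigzag of $[c,d]$ begins with $c,d-1,c+1$. Along the edge joining $b$ and $c+1$, glue the fan with center $b$ over the part of this zigzag that starts at $c+1$. Finally, glue the triangle $\{b,a+1,z\}$.

We modify two of these graphs.

- In $G_{m-1}$, replace the edge $\{x,c+1\}$ by $\{b,d-1\}$, and replace the two edges at $z$ by the single edge $za_0$. The fan with center $b$ now starts at $d-1$ and is glued to the triangle $\{b,x,d-1\}$.
- In $G_{m-2}$, let $w$ be the predecessor of $c_0$ on the zigzag of $[b,c]$. Thus $w=c_{m-3}$ if $m\ge4$, and $w=b_2$ if $m=3$. Replace $wc_0$ by $xc_0$. The part of the fan that starts at $c_0$ is now glued to the triangle $\{a,x,c_0\}$, which lies on the outer edge $ax$.

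Both graphs remain outerplanar.

**The last graph.** The edges not yet covered are:

1. the matching $M_1$, the edges $\{c_i,d_i-1\}$ for all $i$, and the edges $xd_{m-1}$, $b_{m-1}c_{m-1}$, and $wc_0$;
2. the edges from $z$ to $x$, $y$, $b_{m-1}$, and all $c_i$ and $d_i$;
3. the edges from $b_i$ to $c_i$ and to $d_i-1$, for $i\le m-2$;
4. the matching $M_2$ and the edges $ya_i$.

The edges in item 1 form disjoint paths. Indeed, without $wc_0$ they form paths, one of which is $c_0\,y\,d_{m-1}\,x$, and $w$ is an end of another one. Item 2 joins $z$ to all vertices of these paths. Item 3 glues triangles along distinct path edges. Item 4 attaches triangles, and possibly one edge, at $y$. So these edges form an outerplanar graph.

**The case $m=2$.** The following three graphs cover $K_{11}$. Each is listed as a sequence of triangles, every one after the first being glued along an outer edge. The last two graphs also have a pendant edge.

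- $a_0b_0d_0,\ a_0c_0d_0,\ a_0c_0b_1,\ c_0d_0d_1,\ b_0d_0z,\ d_0za_1,\ a_0b_0x,\ b_0xc_1,\ xc_1y$.
- $a_1b_1d_1,\ a_1c_1d_1,\ b_1d_1b_0,\ c_1d_1a_0,\ a_1b_1x,\ a_1xc_0,\ b_1xd_0,\ b_1d_0y$, and the edge $a_0z$.
- $zb_1c_1,\ zc_1c_0,\ zc_0y,\ zyd_1,\ zd_1x,\ c_0yb_0,\ yb_0a_1,\ ya_1a_0$, and the edge $c_1d_0$. $\square$

## 5 Proof of Theorem 4

Assign to the vertices generic points of the plane, unrelated to the drawings. A *lifting* of a plane graph $H$ is a real function on its vertices that agrees with some affine function on the vertex set of each face. Call $H$ *flat* if all its liftings are affine.

**Lemma 11.** *A flat plane graph with $n\ge3$ vertices, $\iota$ of which are isolated, has at most $2n-3-\iota$ edges.*

*Proof.* We may assume that it has $e\ge1$ edges, and thus $\kappa\ge\iota+1$ components. A face with $k$ incident vertices imposes $k-3\ge0$ linear conditions on a lifting. There are $e-n+1+\kappa$ faces and at most $2e+\iota$ incidences between vertices and faces. Hence
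$$3\ge n-(2e+\iota)+3(e-n+1+\kappa),$$
so $e\le2n-3\kappa+\iota\le 2n-3-\iota$. $\square$

We will make all layers flat by deleting few edges. For a graph $\Gamma$, let $r_d(\Gamma)$ be the rank of its generic rigidity matrix in $\mathbb R^d$. We use three known results.

- **Whiteley [16].** Let $X_1,\dots,X_q$, with $q\ge2$, be subsets of a generic point set in the plane, each of size at least three. Suppose that there are pairwise distinct affine functions $g_1,\dots,g_q$ such that $g_i=g_j$ on $X_i\cap X_j$ for all $i,j$. Then $\sum_i(|X_i|-3)\le\bigl|\bigcup_iX_i\bigr|-4$.
- **Villányi [15].** Every $d(d+1)$-connected graph $\Gamma$ is rigid in $\mathbb R^d$, that is, $r_d(\Gamma)=d|V(\Gamma)|-\binom{d+1}2$.
- **Mader [10].** Every graph with average degree at least $4k$ has a $k$-connected subgraph.

Fix $d=2\cdot10^6$. Let $\mu(\Gamma)=d|V(\Gamma)|-r_d(\Gamma)$, which is the dimension of the space of infinitesimal motions of a generic realization in $\mathbb R^d$. We need two properties.

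**(M1)** *If a set of fewer than $d$ other vertices separates $u$ from $v$, then $\mu(\Gamma+uv)=\mu(\Gamma)-1$.*

Indeed, rotate the side of $u$ about a generic $(d-2)$-dimensional affine subspace through the separator. This motion changes the distance between $u$ and $v$.

**(M2)** *If a nonempty set $A$ has $b\le1800$ neighbors outside $A$, then $\mu(\Gamma-A)\le\mu(\Gamma)$.*

Indeed, the motions of $\Gamma-A$ that preserve all distances between these neighbors form a subspace of codimension at most $\binom b2$. Each of them extends to $A$ by a rigid motion. Moving only $A$, by rigid motions that fix these neighbors, gives at least $d-b\ge\binom b2$ further dimensions.

**Lemma 12.** *Let $\Gamma,H_1,\dots,H_m$ be edge-disjoint graphs on a set $V$. Suppose that each $H_i$ is a plane graph compatible with their union. Then all $H_i$ can be made flat by deleting at most $\mu(\Gamma)$ edges in total.*

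*Proof.* We use induction on $|V|+\sum e(H_i)$. The case $|V|\le2$ is trivial. If adding an edge of some $H_i$ to $\Gamma$ decreases $\mu$, we move that edge to $\Gamma$ and apply induction. By (M1), we may therefore assume the following.

> $(*)$ No set of fewer than $d$ vertices separates, in $\Gamma$, the ends of an edge of any $H_i$.

We first isolate a highly connected piece, by an argument similar to that in [13]. Put $k=30$ and
$$w(A)=\sum_{u\notin A}\min\bigl(k,|N_\Gamma(u)\cap A|\bigr).$$
Since $w(V)=0$, there is a minimal nonempty set $A$ with $w(A)\le2k^2$. The set $B$ of its outside neighbors in $\Gamma$ has size at most $1800$. Let $U$ consist of $A$ and the vertices of $B$ with at least $k$ neighbors in $A$. Let $\Gamma_U$ be the graph on $U$ formed by the edges of $\Gamma[U]$ with an end in $A$.

If $|U|>k$, then $\Gamma_U$ is $k$-connected. Otherwise, a set of fewer than $k$ vertices splits it into two sides. By the definition of $U$, both sides meet $A$, say in $A_1$ and $A_2$. Then $w(A_1)+w(A_2)\le w(A)+2k^2\le4k^2$, contrary to the minimality of $A$.

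By induction and (M2), we can delete at most $\mu(\Gamma)$ edges, none incident with $A$, so that each $H_i-A$ becomes flat. Let $H$ be one of the graphs $H_i$ after these deletions, and let $f$ be a lifting of $H$.

We claim that, for each face of $H-A$, the function $f$ is affine on the set of all vertices in the closure of that face.

If $|U|\le k$, then the vertices of $A$ have degree less than $d$ in $\Gamma$. By $(*)$, they are isolated in $H$, and the claim is clear.

Suppose that $|U|>k$. Every $H$-neighbor $u$ of a vertex $v\in A$ lies in $U$. Otherwise, $(B\setminus\{u\})\cup(N_\Gamma(u)\cap A)$ would separate $u$ from $v$, contrary to $(*)$.

Let $g_1,\dots,g_q$ be the distinct affine functions that $f$ induces on the faces of $H$ incident with vertices of $A$. Put $X_l=\{u\in U:f(u)=g_l(u)\}$. Consider a face at $v\in A$.

- If $v$ has degree at least two in $H$, the face contains $v$ and two of its $H$-neighbors.
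- Otherwise, it is the only face at $v$, and it contains all neighbors of $v$ in $\Gamma_U$, of which there are at least $k$.

In particular, $|X_l|\ge3$ for every $l$.

Assign each edge of $\Gamma_U$ to the set $X_l$ of a face containing both its ends. Since $\Gamma$ and $H$ are edge-disjoint, a set of size three receives no edge, and a set of size four receives at most five. For $|X_l|\ge5$, any set of edges on $X_l$ has rank at most $5|X_l|-15$ in dimension five. By Villányi's theorem,
$$5(|U|-3)=r_5(\Gamma_U)\le5\sum_l(|X_l|-3).$$
Whiteley's theorem now forces $q=1$. Every face of $H-A$ either is a face of $H$ or arises by merging faces incident with $A$. This proves the claim.

If $|V\setminus A|\le2$, then $H-A$ has only one face, and $f$ is affine by the claim. Otherwise, $f$ restricts to a lifting of $H-A$, so it agrees with a single affine function on $V\setminus A$. Each face of $H-A$ has at least three incident vertices. By the claim, $f$ agrees with the same function on $A$. Thus $H$ is flat. $\square$

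We can now prove Theorem 4. Since $e(G)\le3tn$, we may assume that $t$ is large. Let $n_0$ be the number of vertices that are isolated in at least $t/2$ layers.

Split the layers at random into two classes, with unions $\Gamma_1$ and $\Gamma_2$. Call a vertex *weak* if it has degree less than $t/8$ in $\Gamma_1$ or in $\Gamma_2$. By the Chernoff bound, we can choose the split so that the number of weak vertices is
$$n_1\le n_0+2e^{-t/32}n.$$

Let $\Gamma\in\{\Gamma_1,\Gamma_2\}$ and $K=\lfloor t/100\rfloor\ge d(d+1)$. Starting from the empty set, grow a set $X$ as long as possible by steps of two kinds.

- Add a vertex with at least $d$ neighbors in $X$. This does not increase $\mu(\Gamma[X])$.
- Add the vertices of a $K$-connected subgraph of $\Gamma-X$. By Villányi's theorem, this increases $\mu(\Gamma[X])$ by at most $\binom{d+1}2$.

There are at most $n/K$ steps of the second kind.

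At the end, if $\Gamma-X$ is nonempty, it has average degree less than $4K$ by Mader's theorem. Each of its vertices that is not weak has degree at least $t/8-d\ge8K$ in it. So $\Gamma-X$ has at most $2n_1$ vertices, and
$$\mu(\Gamma)\le2dn_1+O(n/t)\le2dn_0+O(n/t).$$

Apply Lemma 12 to $\Gamma_1$ and the layers of $\Gamma_2$, and separately to $\Gamma_2$ and the layers of $\Gamma_1$. In total, the layers have at least $n_0t/2$ isolated vertices. Lemma 11 therefore gives
$$e(G)\le t(2n-3)-\frac{n_0t}2+4dn_0+O(n/t)\le t(2n-3)+O(n/t).\qquad\square$$

## 6 Conclusions and Open Problems

We determined the maximum chromatic number for large uncrossed number and for large outerthickness. The value of $t_0$ given by our proof is enormous, and the argument does not apply to small $t$. By Theorem 2, the lower bound $4t-1$ holds for all $t\ge3$.

**Conjecture 13.** *For every $t\ge3$, every graph with uncrossed number at most $t$ is $(4t-1)$-colorable.*

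The case $t=2$ is special, since $\mathrm{unc}(K_7)=3$ by [6]. For outerthickness two, the maximum chromatic number is $6$, $7$, or $8$ by [4].

Our method does not determine the maximum chromatic number for thickness $t$. We used that $K_{4t}$ exceeds the bound of Theorem 4 by about $t$ edges. In contrast, $K_{6t-1}$ exceeds the bound $t(3n-6)$ by a single edge.

Finally, we do not know whether the error term in Theorem 4 is needed.

**Question 14.** *For large $t$, does every graph with $n\ge2$ vertices and uncrossed number at most $t$ have at most $t(2n-3)$ edges?*
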